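\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}
\declaretheorem{theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\bun}{\mathrm{Bun}}
\newcommand{\obun}{\overline{\mathrm{Bun}}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\D}{\mathrm{D}^b}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\eis}{\mathrm{Eis}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tY}{\widetilde{Y}}
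\newcommand{\h}{h^\vee}

\begin{document}

\title{Moduli of principal bundles and gluing of symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple simply connected group and $X$ a curve. We prove that the noncommutative resolution of the moduli space of semistable $G$-bundles on $X$ is an admissible subcategory of a category with a complete semiorthogonal decomposition into products of symmetric powers of $X$. Thus in every Lie type the coarse moduli space has a categorical resolution with a complete decomposition, and the integral motive of the noncommutative resolution is cut out of symmetric powers. The proof combines a Borel--Weil--Bott theorem for Drinfeld's compactification, integral generation of $K$-theory by Eisenstein series, and a gluing construction. The gluing enlarges the category, and we do not obtain a complete decomposition of the original one.
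\end{abstract}

\maketitle

\section{Introduction}

A semiorthogonal decomposition of a Fano variety is usually found in two steps. One first constructs some components, and then has to control what is orthogonal to them. This paper is about the second step for moduli of principal bundles on a curve.

Let $X$ be a smooth projective complex curve of genus $g>1$, with Jacobian $J$. Let $G$ be a simple simply connected group of rank $r$ with center $Z$, and let $\xi\in H^2(X,Z)$. We write $\bun_G^\xi$ for the stack of $\xi$-twisted $G$-bundles, $\bun_G^{\xi,ss}$ for its semistable locus, and $M_G^\xi$ for the coarse moduli space. For $G=\mathrm{SL}_n$ these parametrize vector bundles with fixed determinant. For $\lambda\in\mathbb N^r$ put
\[
\sym^\lambda X=\sym^{\lambda_1}X\times\cdots\times\sym^{\lambda_r}X.
\]
The variety $M_G^\xi$ is usually singular, and its derived category is replaced by a noncommutative resolution $\D(M_G^\xi)^\sim$. By this we mean any smooth and proper semiorthogonal component of $\D(\bun_G^{\xi,ss})$ which contains the pull back of $\Perf(M_G^\xi)$. Such components exist by \cite{SVdB}.

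For $\mathrm{SL}_2$ there is a complete decomposition into symmetric powers, by \cite{TT,XY,Tev} in odd degree and \cite{ST} in even degree. In higher rank Lee and Moon \cite{LM} embedded symmetric powers, and Xu \cite{Xu} constructed semiorthogonal components $\D(\sym^\lambda X)$ for general $G$, leaving their complement undetermined. In the opposite direction, Krug \cite{Krug} embedded the derived category of the moduli of vector bundles of coprime rank and degree into $\D([X^m/S_m])$, which has a complete decomposition into products of symmetric powers \cite{PVdB}. His argument uses the linear space of homomorphisms between two vector bundles, which has no counterpart for principal bundles.

Our main result gives an embedding in this direction for every group.

\begin{restatable}{theorem}{coarse}\label{thm:coarse}
For every $X$, $G$ and $\xi$ there is a smooth and proper dg category with a complete semiorthogonal decomposition
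\[
\cC=\langle \D(\sym^{\lambda^1}X),\dots,\D(\sym^{\lambda^m}X)\rangle,\qquad \lambda^j\in\mathbb N^r,
\]
which contains $\D(M_G^\xi)^\sim$ as an admissible subcategory. In particular $\cC$ is a categorical resolution of $M_G^\xi$. Any given semiorthogonal sequence of subcategories $\D(\sym^\lambda X)$ of $\D(M_G^\xi)^\sim$ can be taken as the first components of $\cC$.
\end{restatable}

So the partial decompositions of \cite{Xu} can always be completed by enlarging only their unknown complement. Categorical resolutions are understood in the sense of \cite[Definition 3.2]{Kuz}, which does not require an equivalence over the smooth locus. We do not determine the number of components or the complement of $\D(M_G^\xi)^\sim$ in $\cC$. In particular we do not prove that $\D(M_G^\xi)^\sim$ itself has a complete decomposition, as is expected in \cite{LM,Xu}.

The theorem has consequences for all additive invariants, with no prime inverted.

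\begin{cor}\label{cor:motive}
Let $\cB$ be $\D(M_G^\xi)^\sim$ or any admissible subcategory of it. The integral noncommutative motive of $\cB$ is a direct summand of a finite sum of copies of the motive of $J^r$. Consequently:
\begin{enumerate}
\item $K_0^{\mathrm{top}}(\cB)$ and $K_1^{\mathrm{top}}(\cB)$ are free abelian groups of finite rank;
\item the Chern character $K_*^{\mathrm{top}}(\cB)\otimes\mathbb C\to HP_*(\cB)$ is an isomorphism;
\item the rational motive of $\cB$ is Kimura finite, and $HH_k(\cB)=0$ for $|k|>rg$.
\end{enumerate}
\end{cor}

For parabolic bundles with generic weights no resolution is needed.

\begin{cor}\label{cor:parabolic}
Let $\cV$ be an open substack of a stack of parabolic $\xi$-twisted $G$-bundles on $X$. If $\cV$ is a proper Deligne--Mumford stack, then $\D(\cV)$ is an admissible subcategory of a category $\cC$ of the form in Theorem~\ref{thm:coarse}, and Corollary~\ref{cor:motive} holds for it.
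\end{cor}

Theorem~\ref{thm:coarse} comes from a statement on the moduli stack. Given a collection of smooth projective varieties, we say that a dg category is \emph{glued from} them if it is proper and has a finite complete semiorthogonal decomposition into their derived categories, with repetitions allowed. Such a category is automatically smooth, see \cite{Orlov}. Let $\alpha_i$ be the simple roots and $\omega_i$ the fundamental weights. We fix a coweight $d$ of class $\xi$ (see Section~\ref{sec:moduli}) such that
\begin{equation}\label{eq:d}
\langle\alpha_i,d\rangle>6(g-1)\qquad\text{for all }i.
\end{equation}

\begin{restatable}{theorem}{stackthm}\label{thm:stack}
Let $\cU\subset\bun_G^\xi$ be a quasi-compact open substack. Every smooth and proper semiorthogonal component of $\D(\cU)$ is an admissible subcategory of a category glued from the varieties $\sym^\lambda X$. For $\cU=\bun_G^{\xi,ss}$ it suffices to use those with $\lambda_i\le\langle\omega_i,d\rangle$.
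\end{restatable}

The existence of such an embedding depends only on a class in $K$-theory.

\begin{restatable}{theorem}{gluing}\label{thm:gluing}
Let $\mathscr Z$ be a nonempty collection of smooth projective varieties. A smooth and proper dg category $\cB$ is an admissible subcategory of a category glued from $\mathscr Z$ if and only if the class of the identity in $K_0(\Fun(\cB,\cB))$ is a sum of classes of functors, each factoring through the derived category of a member of $\mathscr Z$.
\end{restatable}

When $\mathscr Z$ consists of a point, this goes back to Efimov's Wall finiteness obstruction for dg categories, see \cite{Efimov}. We give a short direct proof of the general case. The criterion is integral, so a rational decomposition of the diagonal is not enough. For vector bundles one can realize the diagonal as a degeneracy locus \cite{Beauville}. For general $G$ we use Eisenstein series instead. These are Fourier--Mukai functors
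\[
\eis_{\lambda,\mu}:\D(\sym^\lambda X)\longrightarrow\D(\cU),\qquad \lambda\in\mathbb N^r,\quad \mu\text{ a weight},
\]
defined by Drinfeld's compactification of the stack of Borel reductions. Theorem~\ref{thm:stack} is then reduced to the following.

\begin{restatable}{theorem}{generation}\label{thm:generation}
Let $\cU\subset\bun_G^\xi$ be a quasi-compact open substack and $W$ a smooth stack of finite type. The map
\[
\bigoplus_{\lambda,\mu}K_0(W\times\sym^\lambda X)\longrightarrow K_0(W\times\cU)
\]
given by the functors $\eis_{\lambda,\mu}$ is surjective. Finitely many $\lambda$ suffice, and for $\cU=\bun_G^{\xi,ss}$ those with $\lambda_i\le\langle\omega_i,d\rangle$ suffice.
\end{restatable}

The geometric input is a Borel--Weil--Bott theorem. Let $Y'$ be the normalization of the main component of Drinfeld's compactification with a \emph{fixed} torus bundle of degree $-d$. It has a proper map $\pi':Y'\to\bun_G^\xi$ and line bundles $\co(\mu)$.

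\begin{restatable}{theorem}{bwb}\label{thm:bwb}
There is an effective $\mathbb Q$-divisor $\Gamma$ on $Y'$ such that $(Y',\Gamma)$ is klt and $-(K_{Y'}+\Gamma)$ is $\pi'$-ample. We have $R^{>0}\pi'_*\co(\mu)=0$ for dominant $\mu$, and
\[
R\pi'_*\co_{Y'}\simeq\co_{\bun_G^\xi}.
\]
\end{restatable}

The general fiber of $\pi'$ is birational to a fiber of an Abel map on a space of sections of a flag bundle over $X$. The rational connectedness of such fibers in large degree was studied by de Jong, He and Starr \cite{dJHS} and by Zhu \cite{Zhu}, using chains of lines and twisting surfaces. We argue instead with discrepancies on Campbell's resolution by stable maps \cite{Campbell}. This follows the method of Braverman and Finkelberg \cite{BF} for quasi-maps from $\mathbb P^1$, and it gives the explicit bound \eqref{eq:d} in all types.

\section{Moduli of twisted bundles and Borel reductions}\label{sec:moduli}

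We work over $\mathbb C$. Categories are small, pretriangulated, idempotent complete dg categories. Functors, tensor products and fiber products of categories are derived. On a smooth stack of finite type $\D=\Perf$, and $K_0$ is the Grothendieck group $G_0$ of coherent sheaves.

Fix $T\subset B\subset G$, with Lie algebras $\mathfrak t\subset\mathfrak b\subset\mathfrak g$. The positive roots are those of $\mathfrak n=[\mathfrak b,\mathfrak b]$, and $\rho$ is half their sum. Let $(\,,)$ be the invariant form on coweights for which short coroots have square length $2$. Put $q(x)=(x,x)/2$ and $x^\flat=(x,-)$. Then $q(\alpha_i^\vee)\in\{1,2,3\}$ and
\begin{equation}\label{eq:roots}
\sum_{\alpha>0}\langle\alpha,x\rangle\alpha=\h x^\flat,\qquad
\langle x^\flat,\alpha_i^\vee\rangle=q(\alpha_i^\vee)\langle\alpha_i,x\rangle,
\end{equation}
where $\h$ is the dual Coxeter number. We identify $\lambda\in\mathbb N^r$ with $\sum\lambda_i\alpha_i^\vee$, and write $|\lambda|=\sum\lambda_i=\langle\rho,\lambda\rangle$.

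As in \cite{BLS}, we treat twisted bundles as bundles with fixed determinant. The group $H=(G\times T)/Z$ has derived group $G$ and abelianization $S=T/Z$. Since $H^2(X,T)=0$, the class $\xi$ is that of the gerbe of liftings to $T$ of some $S$-bundle $\delta$. Then $\bun_G^\xi$ is the fiber of $\bun_H\to\bun_S$ over $\delta$. It is smooth. It is also connected and simply connected: by \cite{AB} it has the homotopy type of the space of sections of a fibration over $X$ with the $3$-connected fiber $\B G$.

Let $T_H\subset B_H\subset H$ be the torus and Borel subgroup containing $T$ and $B$. Extend each $\omega_i$ to a character of $T_H$, which identifies $T_H$ with $T\times S$. Let $V_i$ be the irreducible representation of $H$ with highest weight $\omega_i$. For a $T_H$-bundle $F$ lifting $\delta$, with associated line bundles $F_\chi$, define a coweight $d$ by
\[
\langle\alpha,d\rangle=-\deg F_\alpha\qquad\text{for all roots }\alpha.
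\]
The coweights obtained in this way form a coset of the coroot lattice, and we say that they have class $\xi$. We fix $F$ so that \eqref{eq:d} holds, and put $L_i=F_{\omega_i}$.

We recall Drinfeld's compactification $\obun_{B_H}$ from \cite[\S\S1.2, 6.1]{BG}. The bundle $F$ and its automorphisms in $T$ give a map $\B T\to\bun_{T_H}$, and we set
\[
Y=\obun_{B_H}\times_{\bun_{T_H}}\B T,\qquad \pi:Y\longrightarrow\bun_G^\xi.
\]
A point of $Y$ over a scheme $A$ consists of $P\in\bun_G^\xi(A)$, line bundles $\ell_i$ on $A$, and maps
\[
\kappa_i:L_i\boxtimes\ell_i\longrightarrow V_{i,P}
\]
which are nonzero over every point of $A$ and satisfy the Pl\"ucker relations. For a weight $\mu=\sum\mu_i\omega_i$ of $T$ put $\co(\mu)=\bigotimes\ell_i^{-\mu_i}$. The stack $Y$ is closed in the product over $\bun_G^\xi$ of the projectivizations of $\Hom(L_i,V_{i,P})$. So $\pi$ is representable and proper, and $\co(\mu)$ is $\pi$-ample when all $\mu_i>0$.

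For $D=(D_i)\in\sym^\lambda X$, let $F(D)$ be the lifting of $\delta$ in which $L_i$ is replaced by $L_i(D_i)$. Its coweight is $d-\lambda$. This gives a map $\sym^\lambda X\times\B T\to\bun_{T_H}$, and we let
\[
Y_\lambda\subset\overline Y_\lambda
\]
be the pull backs of $\bun_{B_H}\subset\obun_{B_H}$. Composing with $L_i\to L_i(D_i)$ defines a finite map $\iota_\lambda:\overline Y_\lambda\to Y$. It embeds $Y_\lambda$ as the locally closed locus where $\kappa_i$ has exactly $\lambda_i$ zeros, and sends the complement of $Y_\lambda$ to strata with larger $|\lambda|$. The map $Y_\lambda\to\sym^\lambda X\times\B T$ is smooth of finite type, with irreducible fibers of dimension
\[
-\sum_{\alpha>0}\chi(F(D)_\alpha)=\langle2\rho,d-\lambda\rangle+(g-1)\dim\mathfrak n.
\]
Hence $Y_\lambda$ is smooth and irreducible, and
\begin{equation}\label{eq:dim}
\dim Y_\lambda=\dim Y_0-|\lambda|.
\end{equation}
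The stack $Y'$ of the introduction is the normalization of the reduced closure of the open stratum $Y_0$.

We also need stable maps. Let $\cM$ be the stack of degree one maps $p:C\to X$ from connected nodal curves of arithmetic genus $g$. Such a curve is $X$ with rational trees attached. Let $\obun{}^K_{B_H}$ classify a point of $\cM$, an $H$-bundle $P$ on $X$, and a stable map $C\to P/B_H$ over $X$. It is relatively Deligne--Mumford over $\bun_H$. We use two results of Campbell \cite[Propositions 2.4.1, 3.2.2, 3.3.1, 4.4.1]{Campbell}.
\begin{itemize}
\item The stack $\cM$ is smooth, and the complement of its open point $C=X$ is a normal crossings divisor.
\item There is a proper map $\obun{}^K_{B_H}\to\obun_{B_H}$ over $\bun_H$ which is the identity on $\bun_{B_H}$. On torus bundles it is given by $\det Rp_*$. If the torus bundle has total degree $-\beta$ on the rational trees, then the resulting $\kappa_i$ has $\langle\omega_i,\beta\rangle$ zeros.
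\end{itemize}
Let $\tY$ be the pull back of $\obun{}^K_{B_H}$ to $Y$. Let $\cN$ classify a point of $\cM$, a $T_H$-bundle $\cF$ on $C$, and an isomorphism $\det Rp_*\cF\simeq F$.

\begin{lem}\label{lem:smooth}
The map $\cN\to\cM$ is \'etale and is an isomorphism over the open point. There is a smooth map $\tY\to\cN\times\B T$ whose relative tangent complex has a filtration with quotients
\[
R\Gamma(C,\cF_\alpha)\otimes\co(-\alpha)[1],\qquad\alpha>0.
\]
\end{lem}

\begin{proof}
Consider the maps
\[
\obun{}^K_{B_H}\longrightarrow\bun_{B_H}(C/\cM)\longrightarrow\bun_{T_H}(C/\cM)\xrightarrow{\det Rp_*}\cM\times\bun_{T_H}.
\]
Since $Rp_*\co_C=\co_X$, pull back of $H$-bundles from $X$ to $C$ is \'etale. As stability is an open condition, the first map is \'etale. The second is smooth, with tangent complex $R\Gamma(C,\mathfrak n)[1]$, where $\mathfrak n$ is twisted by the $B_H$-bundle. The third commutes with twisting by bundles pulled back from $X$. Each fiber of its source over $\cM$ is a disjoint union of torsors under $\bun_{T_H}$, indexed by the degrees on the rational components. So the third map is \'etale. Now base change along $\B T\to\bun_{T_H}$ and filter $\mathfrak n$ by root spaces.
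\end{proof}

Thus $\tY$ is smooth and $\tY\setminus Y_0$ is a normal crossings divisor. In particular there is a proper birational map $\tau:\tY\to Y'$.

\section{Borel--Weil--Bott theory for Drinfeld's compactification}

In this section we prove Theorem~\ref{thm:bwb}. Let $\Delta_\beta\subset\cN$ be the divisor whose general point has a single rational component, on which $\cF$ has degree $-\beta$. We use the same symbol for its pull back to $\tY$, which is nonempty only for $\beta\in\mathbb N^r\setminus\{0\}$. We write line bundles additively, and write $\equiv$ for $\mathbb Q$-linear equivalence modulo pull backs from $\bun_G^\xi$.

\begin{lem}\label{lem:canonical}
On $\tY$ we have
\[
\co(d^\flat)\equiv\sum_\beta q(\beta)\Delta_\beta,\qquad
K_{\tY}\equiv\co((2g-2)\rho)+\sum_\beta(|\beta|-2)\Delta_\beta.
\]
\end{lem}

\begin{proof}
The complement of the boundary in the smooth stack $\cN$ is a point. So every line bundle on $\cN$ is a locally finite sum of the $\Delta_\beta$, and the coefficients can be computed on transversal curves. Let $C$ be the blow up of $X\times\mathbb A^1$ at $(x,0)$, with exceptional curve $E$, and put $\cF_\chi=p^*F_\chi(\langle\chi,\beta\rangle E)$. This defines a map $\mathbb A^1\to\cN$ transversal to $\Delta_\beta$.

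Let $t$ be the coordinate on $\mathbb A^1$ and $z$ a local coordinate at $x$. Scaling $t$ acts on the central fiber by automorphisms over $X$. The deformations of this fiber are the motion of $x$, of weight $0$, and the smoothing of the node, of weight $1$. With $w=z/t$, its infinitesimal automorphisms are $w\partial_w$ and $\partial_w$, of weights $0$ and $-1$. So the determinant of the tangent complex of $\cM$ has weight $2$, while the normal line to the boundary has weight $1$. Therefore
\begin{equation}\label{eq:KN}
K_{\cN}=-2\sum_\beta\Delta_\beta.
\end{equation}

The quotient of $p^*F_\alpha(jE)$ by $p^*F_\alpha((j-1)E)$ is $\co_{\mathbb P^1}(-j)$, of Euler characteristic $1-j$. Summing over $j$, the coefficient of $\Delta_\beta$ in $\det R\Gamma(C,\cF_\alpha)$ is $-m(m-1)/2$, where $m=\langle\alpha,\beta\rangle$ may have either sign. Also $\chi(\cF_\alpha)=1-g-\langle\alpha,d\rangle$. So for every root $\alpha$ the line bundle $\Theta_\alpha=\det(R\Gamma(C,\cF_\alpha)\otimes\co(-\alpha))$ is
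\[
\Theta_\alpha=\co\bigl((\langle\alpha,d\rangle+g-1)\alpha\bigr)-\sum_\beta\frac{\langle\alpha,\beta\rangle^2-\langle\alpha,\beta\rangle}{2}\,\Delta_\beta.
\]
The sum of $\Theta_\alpha$ over all roots is $\det R\Gamma(C,p^*\mathfrak g_P)=\det R\Gamma(X,\mathfrak g_P)$, which is pulled back from $\bun_G^\xi$. By \eqref{eq:roots} this says
\[
2\h\Bigl(\co(d^\flat)-\sum_\beta q(\beta)\Delta_\beta\Bigr)\equiv0,
\]
which is the first formula. By Lemma~\ref{lem:smooth}, $K_{\tY}=K_\cN+\sum_{\alpha>0}\Theta_\alpha$. With \eqref{eq:KN} this gives
\[
K_{\tY}=\co\bigl(\h d^\flat+(2g-2)\rho\bigr)-\sum_\beta\bigl(\h q(\beta)-|\beta|+2\bigr)\Delta_\beta,
\]
and the second formula follows from the first.
\end{proof}

The next lemma will show that the fibers of $\pi'$ are connected. It does not assume \eqref{eq:d}.

\begin{lem}\label{lem:generic}
Put $d_i=\langle\alpha_i,d\rangle$ and suppose that $d_i>2g-2$ for all $i$. Then $Y_0\to\bun_G^\xi$ is smooth outside a closed substack of codimension at least $\min_id_i-2g+2$.
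\end{lem}

\begin{proof}
At a $B_H$-bundle $P$ the cokernel of the tangent map $H^1(\mathfrak n_P)\to H^1(\mathfrak g_P)$ is $H^1((\mathfrak g/\mathfrak n)_P)$. It is dual to $H^0(\mathfrak b_P\otimes K_X)$. For $\alpha>0$ the line bundle $F_\alpha\otimes K_X$ has negative degree. So a nonzero section of $\mathfrak b_P\otimes K_X$ has nonzero image $\eta\in\mathfrak t\otimes H^0(K_X)$, and $\eta_i=\alpha_i(\eta)\ne0$ for some $i$.

Let $e_i\in H^1(F_{\alpha_i})$ be the extension class of $P$ along $\alpha_i$. Since $\eta$ lifts to $(\mathfrak b/[\mathfrak n,\mathfrak n])_P\otimes K_X$, the class $e_i$ lies in the kernel of
\[
\eta_i:H^1(F_{\alpha_i})\longrightarrow H^1(F_{\alpha_i}\otimes K_X).
\]
This map is surjective, so its kernel has codimension $d_i-g+1$. As $\eta_i$ ranges over $\mathbb PH^0(K_X)=\mathbb P^{g-1}$, the kernels sweep out a closed subset of codimension at least $d_i-2g+2$. The lemma follows because the map $Y_0\to[\bigoplus_iH^1(F_{\alpha_i})/T]$ given by the $e_i$ is smooth.
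\end{proof}

\bwb*

\begin{proof}
Define a $\mathbb Q$-divisor on $\tY$ and a rational weight by
\[
\widetilde\Gamma=\sum_\beta\Bigl(2-|\beta|-\frac{q(\beta)}3\Bigr)\Delta_\beta,\qquad
\Lambda=\frac13d^\flat-(2g-2)\rho.
\]
By Lemma~\ref{lem:canonical}, $K_{\tY}+\widetilde\Gamma\equiv-\co(\Lambda)$. By \eqref{eq:d} and \eqref{eq:roots} we have $\langle\Lambda,\alpha_i^\vee\rangle>0$ for all $i$, so $\co(\Lambda)$ is $\pi'$-ample on $Y'$.

All coefficients of $\widetilde\Gamma$ are less than $1$. If $|\beta|=1$, the coefficient is nonnegative because $q(\alpha_i^\vee)\le3$. If $|\beta|>1$, then $\Delta_\beta$ maps into the closure of $Y_\beta$, so it is $\tau$-exceptional by \eqref{eq:dim}. Hence $\Gamma=\tau_*\widetilde\Gamma$ is effective. Since $K_{\tY}+\widetilde\Gamma$ is $\mathbb Q$-linearly equivalent to a pull back from $Y'$, the divisor $K_{Y'}+\Gamma$ is $\mathbb Q$-Cartier, and
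\[
K_{Y'}+\Gamma\equiv-\co(\Lambda),\qquad \tau^*(K_{Y'}+\Gamma)=K_{\tY}+\widetilde\Gamma.
\]

Base change to a smooth affine chart of $\bun_G^\xi$. Then $Y'$ becomes a normal scheme, projective over the chart, and $\tY$ becomes a smooth Deligne--Mumford stack. Every divisorial valuation over $Y'$ extends to one over an \'etale chart of $\tY$, and its log discrepancy is multiplied by the ramification index. On that chart log discrepancies are positive, because $\widetilde\Gamma$ has normal crossings and coefficients less than $1$. So $(Y',\Gamma)$ is klt. For dominant $\mu$ the class $\co(\mu)-(K_{Y'}+\Gamma)\equiv\co(\mu+\Lambda)$ is $\pi'$-ample. The relative Kawamata--Viehweg theorem \cite[Theorem 1-2-5]{KMM} gives $R^{>0}\pi'_*\co(\mu)=0$.

It remains to show that the finite map $f$ in the Stein factorization
\[
Y'\longrightarrow\mathcal S\xrightarrow{\ f\ }\bun_G^\xi
\]
is an isomorphism. By \eqref{eq:d} we have $d_i\ge2g+1$. So Lemma~\ref{lem:generic} shows that $\pi'$ is dominant, and smooth at every codimension one point of $Y_0$. The lemma also applies to $F(D)$ for $D\in\sym^{\alpha_j^\vee}X$, since $\langle\alpha_i,d-\alpha_j^\vee\rangle\ge2g-1$. Hence each $Y_{\alpha_j^\vee}$ dominates $\bun_G^\xi$. By \eqref{eq:dim}, a prime divisor of $Y'$ disjoint from $Y_0$ maps onto the closure of some $Y_{\alpha_j^\vee}$, so it dominates $\bun_G^\xi$ as well.

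The stack $\mathcal S$ is normal and irreducible. Let $R\subset\mathcal S$ be a prime divisor. It is Cartier at its generic point, so it is dominated by a prime divisor $R'\subset Y'$. As $R'$ does not dominate $\bun_G^\xi$, it meets $Y_0$, and $\pi'$ is smooth at its generic point. Thus a local equation of $f(R)$ vanishes to order one along $R'$, and therefore also along $R$. So $f$ is \'etale in codimension one, and it is \'etale by purity of the branch locus. Since $\bun_G^\xi$ is simply connected, $f$ is an isomorphism.
\end{proof}

\section{Eisenstein series and $K$-theory of $\bun_G^\xi$}

In this section $\cU\subset\bun_G^\xi$ is a quasi-compact open substack, and a subscript $\cU$ denotes the preimage of $\cU$. We have a correspondence
\[
\sym^\lambda X\xleftarrow{\ \sigma_\lambda\ }\overline Y_{\lambda,\cU}\xrightarrow{\ \pi\iota_\lambda\ }\cU
\]
whose right arrow is representable and proper. We define
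\[
\eis_{\lambda,\mu}(E)=(\pi\iota_\lambda)_*\bigl(\sigma_\lambda^*E\otimes\co(\mu)\bigr).
\]
The complex $\sigma_\lambda^*E$ is perfect, so the result lies in $\D(\cU)$. The same formula defines a functor after taking the product with $W$.

\generation*

\begin{proof}
First, the push forward
\[
\pi_*:G_0(W\times Y_\cU)\longrightarrow K_0(W\times\cU)
\]
is surjective. Indeed, for a perfect complex $E$ on $W\times\cU$ the complex $\pi'^*E$ is perfect, so it defines a class in $G_0(W\times Y'_\cU)$. Theorem~\ref{thm:bwb}, flat base change and the projection formula give $\pi'_*\pi'^*E\simeq E$, and $\pi'$ factors through $\pi$.

Second, the classes $\sigma_\lambda^*E\otimes\co(\mu)$ with $E\in K_0(W\times\sym^\lambda X)$ generate $K_0(W\times Y_\lambda)$. Let $2\rho^\vee$ be the sum of the positive coroots. Conjugation by $2\rho^\vee(t)$ extends to a family of endomorphisms of $B_H$ over $T_H$, parametrized by $t\in\mathbb A^1$. It is the identity at $t=1$ and the projection onto $T_H$ at $t=0$. It induces a map $\mathbb A^1\times Y_\lambda\to Y_\lambda$ which is the identity at $1$ and factors through $\sym^\lambda X\times\B T$ at $0$. On the product of a smooth stack of finite type with $\mathbb A^1$, the restrictions of a $K$-class to $0$ and to $1$ agree: the class extends to the product with $\mathbb P^1$, where $[\co_0]=[\co_1]$. So every class on $W\times Y_\lambda$ is pulled back from
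\[
K_0(W\times\sym^\lambda X\times\B T)=\bigoplus_\mu K_0(W\times\sym^\lambda X)\otimes\co(\mu).
\]
Restriction to an open substack is surjective on $G_0$, so the same classes generate $G_0(W\times Y_{\lambda,\cU})$.

Third, only finitely many strata meet $Y_\cU$. A point of $Y_\lambda$ gives line subbundles of $V_{i,P}$ of degree $\deg L_i+\lambda_i$, and these degrees are bounded for $P\in\cU$. The slope of $V_{i,P}$ depends only on $\delta$. Computing it on the bundle induced from $F$ gives $\deg L_i+\langle\omega_i,d\rangle$. If $P$ is semistable then so is $V_{i,P}$ \cite{RR}, and hence $\lambda_i\le\langle\omega_i,d\rangle$.

Finally, filter $Y_\cU$ by the closed unions $Y^{\ge n}$ of the strata with $|\lambda|\ge n$. We have exact sequences
\[
G_0(W\times Y^{\ge n+1})\to G_0(W\times Y^{\ge n})\to\bigoplus_{|\lambda|=n}G_0(W\times Y_{\lambda,\cU})\to0.
\]
For $|\lambda|=n$ the classes $\iota_{\lambda*}(\sigma_\lambda^*E\otimes\co(\mu))$ lie in the middle group, and by the second step their images generate the right one. By descending induction on $n$, these classes generate $G_0(W\times Y_\cU)$ as $\lambda$ ranges over the strata meeting $Y_\cU$. Now apply $\pi_*$.
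\end{proof}

\section{Semiorthogonal decomposition by gluing}

In this section we pass from $K$-theory to categories. Given functors $f_1:\cC_1\to\cE$ and $f_2:\cC_2\to\cE$, let $(f_1\downarrow f_2)$ be the category of triples
\[
(c_1,c_2,u),\qquad c_i\in\cC_i,\quad u:f_1c_1\to f_2c_2.
\]
The complex of morphisms from $(c_1,c_2,u)$ to $(c_1',c_2',u')$ is the fiber of
\[
\Hom(c_1,c_1')\oplus\Hom(c_2,c_2')\longrightarrow\Hom(f_1c_1,f_2c_2').
\]
The triangles $(0,c_2,0)\to(c_1,c_2,u)\to(c_1,0,0)$ give a semiorthogonal decomposition $(f_1\downarrow f_2)=\langle\cC_1,\cC_2\rangle$. We use two properties of this construction.
\begin{itemize}
\item If $\cC_1$ and $\cC_2$ are glued from $\mathscr Z$ and the morphism complexes of $\cE$ have finite dimensional total cohomology, then $(f_1\downarrow f_2)$ is glued from $\mathscr Z$.
\item The fiber product $\cC_1\times_\cE\cC_2$ is the full subcategory of $(f_1\downarrow f_2)$ on which $u$ is invertible.
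\end{itemize}
We also use Thomason's theorem \cite[Theorem 2.1]{Thomason}. Let $\mathcal I$ be a strictly full triangulated subcategory of a triangulated category $\mathcal T$, and suppose that every object of $\mathcal T$ is a summand of an object of $\mathcal I$. Then an object lies in $\mathcal I$ if and only if its class lies in the image of $K_0(\mathcal I)\to K_0(\mathcal T)$.

\gluing*

\begin{proof}
The identity of a glued category is an iterated extension of the projections to its components. Composing with the inclusion of an admissible subcategory and with its adjoint proves necessity.

For sufficiency we first show that $\cB$ is a retract of a glued category. Let $\mathcal I\subset\Fun(\cB,\cB)$ be the full subcategory of functors isomorphic to a composition $\cB\to\cC\to\cB$ with $\cC$ glued from $\mathscr Z$. It is closed under shifts. To see that it is closed under cones, take a morphism $\varphi:f_1s_1\to f_2s_2$ between two such compositions. Its cone is the composition
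\[
\cB\longrightarrow(f_1\downarrow f_2)\longrightarrow\cB,\qquad b\mapsto(s_1b,s_2b,\varphi_b),\quad(c_1,c_2,u)\mapsto\mathrm{Cone}(u).
\]
Since $\cB$ is smooth and proper, $\Fun(\cB,\cB)=\cB^\op\otimes\cB$ is generated under cones, shifts and summands by the functors $\Hom(b,-)\otimes b'$. These factor through $\D(\mathrm{pt})$, which is a retract of the derived category of any member of $\mathscr Z$, so they lie in $\mathcal I$. By hypothesis the class of the identity comes from $K_0(\mathcal I)$, so Thomason's theorem gives $\id\in\mathcal I$. We obtain a glued category $\cC$ and functors
\[
\cB\xrightarrow{\ s\ }\cC\xrightarrow{\ p\ }\cB,\qquad ps\simeq\id.
\]

The functor $s$ need not be fully faithful, and we correct this with a second copy of $\cC$. Put $\cE=\cC\times_\cB\cC$, formed using $p$ on both sides. Its morphism complexes have finite dimensional total cohomology. Let $f_1$ be the base change of $s$ along the second projection $\cE\to\cC$. Its source is
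\[
\cE\times_\cC\cB\simeq\cC\times_\cB\cB\simeq\cC,
\]
and it sends $c$ to $(c,spc)$. Let $f_2:\cC\to\cE$ be the diagonal, which is a section of the second projection. The base change of $f_1$ along $f_2$ is then the base change of $s$ along the identity, so
\[
\cC\times_{f_1,\cE,f_2}\cC\simeq\cB.
\]
Therefore $\cB$ is a full subcategory of the glued category $(f_1\downarrow f_2)$. It is admissible because it is smooth and proper and the ambient category is proper.
\end{proof}

\stackthm*

\begin{proof}
We may assume that $\cU$ is nonempty. Let $i:\cB\to\D(\cU)$ be the inclusion of the component and $p:\D(\cU)\to\cB$ the projection, so that $pi\simeq\id$. For smooth stacks $W_1,W_2$ of finite type with affine stabilizers we have $\D(W_1)\otimes\D(W_2)\simeq\D(W_1\times W_2)$ \cite{DG}. Identifying $\D(\cU)^\op$ with $\D(\cU)$ by duality, we get functors
\[
\cB^\op\otimes\cB\xrightarrow{i^\op\otimes i}\D(\cU\times\cU)\xrightarrow{p^\op\otimes p}\cB^\op\otimes\cB
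\]
whose composition is the identity. Apply Theorem~\ref{thm:generation} with $W=\cU$ to the image of $\id_\cB\in\Fun(\cB,\cB)=\cB^\op\otimes\cB$ under the first functor. Its class is a finite sum of classes $(1\otimes\eis_{\lambda,\mu})(E_{\lambda,\mu})$ with $E_{\lambda,\mu}\in\D(\cU\times\sym^\lambda X)$. Put
\[
\Phi_{\lambda,\mu}=(p^\op\otimes1)(E_{\lambda,\mu})\in\cB^\op\otimes\D(\sym^\lambda X)=\Fun(\cB,\D(\sym^\lambda X)).
\]
Applying $p^\op\otimes p$ gives
\begin{equation}\label{eq:diagonal}
[\id_\cB]=\sum_{\lambda,\mu}[\,p\circ\eis_{\lambda,\mu}\circ\Phi_{\lambda,\mu}\,]\qquad\text{in }K_0(\Fun(\cB,\cB)).
\end{equation}
Each term factors through some $\D(\sym^\lambda X)$ in the stated range, so Theorem~\ref{thm:gluing} applies.
\end{proof}

\section{Reduction to coarse moduli}

The stack $\bun_G^{\xi,ss}$ is the quotient of a smooth variety by a reductive group, with projective good quotient $\phi:\bun_G^{\xi,ss}\to M_G^\xi$. In particular $\phi_*$ preserves $\D$ and $\phi_*\co=\co$. By \cite[Theorem 1.1.2]{SVdB}, the category $\D(\bun_G^{\xi,ss})$ has a possibly infinite semiorthogonal decomposition into derived categories of coherent sheaves of algebras on $M_G^\xi$ which locally have finite global dimension. Finitely many of these generate a smooth and proper component containing $\phi^*\Perf(M_G^\xi)$. So a resolution $\D(M_G^\xi)^\sim$ exists, and what follows applies to any choice of it.

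\coarse*

\begin{proof}
Put $\cB=\D(M_G^\xi)^\sim$. Let $\cA\subset\cB$ be generated by the given semiorthogonal sequence, which may be empty, and write $\cB=\langle\cA,\cR\rangle$. The complement $\cR$ is a smooth and proper semiorthogonal component of $\D(\bun_G^{\xi,ss})$. By Theorem~\ref{thm:stack} it is an admissible subcategory of a category $\cC'$ glued from the $\sym^\lambda X$.

Let $f_1:\cA\to\cB$ be the inclusion, and let $f_2:\cC'\to\cR\to\cB$ be the projection followed by the inclusion. Then
\[
\cC=(f_1\downarrow f_2)=\langle\cA,\cC'\rangle
\]
has the required decomposition. The triples $(a,c,u)$ with $c\in\cR$ form a full subcategory, which the functor $(a,c,u)\mapsto\mathrm{Cone}(u)$ identifies with $\langle\cA,\cR\rangle=\cB$. This gives an admissible embedding $j:\cB\to\cC$.

Let $j^!$ be its right adjoint. The functors
\[
j\phi^*:\Perf(M_G^\xi)\longrightarrow\cC,\qquad\phi_*j^!:\cC\longrightarrow\D(M_G^\xi)
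\]
are adjoint, and their composition is the natural inclusion. This is the definition of a categorical resolution.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:motive}]
Fix $n\ge0$, $N\ge\max(n,2g-1)$ and $x\in X$. Embed $\sym^nX$ into $\sym^NX$ by adding $(N-n)x$. The diagonal of $\sym^nX$ is the zero scheme of a regular section of the rank $n$ bundle with fiber $H^0(\co(D')|_D)$ at $(D,D')$. This bundle extends to $\sym^nX\times\sym^NX$, with fiber $H^0(\co(D''-(N-n)x)|_D)$ at $(D,D'')$. By the Koszul resolution, the identity of $\D(\sym^nX)$ has the class of a functor factoring through $\D(\sym^NX)$, and $\sym^NX$ is a projective bundle over $J$.

Taking products, the class of the identity of $\D(\sym^\lambda X)$ is a sum of classes of functors factoring through $\D(J^r)$. By \eqref{eq:diagonal} the same holds for $\cB$. Morphisms between the noncommutative motives of smooth and proper categories are the $K_0$-classes of functors \cite{Tab}, so this is the first assertion.

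Topological $K$-theory \cite{Blanc}, periodic cyclic homology and Hochschild homology are additive invariants. The three listed properties hold for an abelian variety of dimension $rg$ and pass to finite sums and direct summands of motives.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:parabolic}]
The stack $\cV$ is open in a fiber product of flag bundles over a quasi-compact open substack $\cU\subset\bun_G^\xi$. Since the derived group of $H$ is simply connected, the class of the diagonal of $H/B_H$ in $H$-equivariant $K$-theory is a sum of external products \cite[\S1]{KL}. By push forward the same holds for every flag variety of $H$. Hence the $K_0$ of an associated flag bundle is generated by pull backs from the base tensored with homogeneous bundles.

Restriction to $\cV$ is surjective on $K_0$. So by Theorem~\ref{thm:generation} with $W=\cV$, the group $K_0(\cV\times\cV)$ is generated by the images of the groups $K_0(\cV\times\sym^\lambda X)$ under Fourier--Mukai functors in the second factor. The category $\D(\cV)$ is smooth and proper, and the proofs of Theorem~\ref{thm:stack} and Corollary~\ref{cor:motive} apply to it unchanged.
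\end{proof}

\end{document}
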